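\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}

\begin{document}

{\large
\begin{center}
Existential monadic second order logic of undirected graphs:\\
a short disproof of the Le Bars conjecture
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
}

\begin{center}
Abstract
\end{center}

In 2018, S.N. Popova and M.E. Zhukovskii refuted a conjecture of J.-M. Le Bars.
They found an existential monadic second order sentence, with two monadic
variables and first order quantifier depth 2, whose probability on $G(n,1/2)$
has no limit. We give a short proof of their theorem. The main observation is
that the expected number of witnesses, taken with weight $1/n$, can be summed
over all $n$ in closed form. This shows that the lower limit is zero without
maximizing the expectation for any particular $n$. The second moment bound for
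the upper limit reduces to two geometric series.

\section{Introduction}
\label{intro}

All graphs below are finite, undirected and without loops. A first order (FO)
formula speaks about vertices by means of adjacency $\sim$, equality, Boolean
connectives and quantifiers. An {\it existential monadic second order} (EMSO)
sentence has the form $\exists X_1\ldots\exists X_r\,\varphi$, where the
{\it monadic variables} $X_i$ range over sets of vertices and $\varphi$ is a FO
sentence that may use them as unary predicates. Its {\it FO quantifier depth}
is the largest number of nested quantifiers in $\varphi$. We write
$G\models\phi$ when $G$ satisfies $\phi$, and $G(n,1/2)$ for a uniformly random
graph on $\{1,\ldots,n\}$.

By the zero-one law of Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and
of Fagin~\cite{Fagin}, the probability of a FO sentence on $G(n,1/2)$ tends to
0 or to 1. With monadic variables the limit need not exist. Kaufmann and
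Shelah~\cite{KS} showed this for full monadic second order logic, and Le
Bars~\cite{LB01} for EMSO. For structures with several binary relations, Le
Bars~\cite{LB98} needed only two FO variables; his example is a variant of the
existence of a kernel in a digraph. For undirected graphs he
conjectured~\cite{LB01} that EMSO with two FO variables obeys the zero-one law.
Zhukovskii~\cite{Zh} refuted the analogous statement for two special edge
probabilities, and Popova and Zhukovskii~\cite{PZ} refuted the conjecture
itself. Later Akhmejanova and Zhukovskii~\cite{AZ} covered all constant edge
probabilities, using a sentence with three monadic variables and FO quantifier
depth 3.

Here we reprove the main theorem of~\cite{PZ}. From that paper we take the
graph property, the sequence $n=k2^k$, and the use of the second moment along
this sequence. The argument differs in two places.

First, to make the probability small, both~\cite{PZ} and~\cite{AZ} treat the
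expected number of witnesses as a function of several real variables. They
locate its maximum, choose $n$ so that the maximum is far from integer points,
and estimate the decay uniformly around it. We replace all of this by one
application of the binomial series.

Second, we split the second moment by the size of the overlap, as is usual for
cliques (see~\cite{AS}), but we cut only once, at $k/2$. Below the cut, the
Bonferroni inequality shows that the two domination conditions are nearly
independent. Above it, one witness nearly determines the other. Each side is
then bounded by a geometric series, and the convexity and unimodality arguments
of~\cite{PZ} are not needed.

Section~\ref{main} contains the whole proof, which relies on none of the cited
results. Section~\ref{related} records two consequences.

\section{Refuting the conjecture}
\label{main}

\begin{theorem}[Popova and Zhukovskii]
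For some EMSO sentence $\phi$ with two monadic variables, two FO variables and
FO quantifier depth 2, the sequence $P_n={\sf P}(G(n,1/2)\models\phi)$ has no
limit. More precisely,
$$
\liminf_{n\to\infty}P_n=0,\qquad \limsup_{n\to\infty}P_n\ge\frac{1}{1+4\pi}.
$$
\label{th:main}
\end{theorem}

{\it Proof}. Take
$$
\phi=\exists X\exists Y\quad \mathrm{Cl}(X)\wedge\mathrm{Cl}(Y)\wedge
\mathrm{Sep}\wedge\mathrm{Cen}\wedge\mathrm{Dom},
$$
where
\begin{align*}
\mathrm{Cl}(X)&=\forall x\forall y\ \bigl([X(x)\wedge X(y)\wedge x\ne y]\to x\sim y\bigr),\\
\mathrm{Sep}&=\forall x\forall y\ \bigl([X(x)\wedge Y(y)]\to[x\ne y\wedge x\nsim y]\bigr),\\
\mathrm{Cen}&=\exists x\forall y\ \bigl([X(y)\vee Y(y)]\to x\sim y\bigr),\\
\mathrm{Dom}&=\forall x\ \bigl(X(x)\vee Y(x)\vee
 [\exists y\,(X(y)\wedge x\sim y)\wedge\exists y\,(Y(y)\wedge x\sim y)]\bigr).
\end{align*}
The vertex provided by $\mathrm{Cen}$ lies outside $X\cup Y$, so $\mathrm{Dom}$
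forces both sets to be non-empty.

A {\it triple} $T=(A,B,x)$ consists of two disjoint non-empty vertex sets, its
{\it sides}, and a vertex $x$ outside them. Its {\it support} is
$U=A\cup B\cup\{x\}$. Call $T$ {\it good} if
\begin{itemize}
\item[(i)] $A\cup\{x\}$ and $B\cup\{x\}$ are cliques, and no edge joins $A$ to $B$;
\item[(ii)] each vertex outside $U$ has a neighbor on each side.
\end{itemize}
A graph satisfies $\phi$ exactly when it has a good triple.

Let $Z_n(a,b)$ count the good triples in $G(n,1/2)$ with $|A|=a$ and $|B|=b$,
and put $s=a+b$. Condition (i) prescribes all $\binom{s+1}{2}$ pairs in $U$.
Independently of these pairs and of one another, the vertices outside $U$
violate (ii) with probability $q=2^{-a}+2^{-b}-2^{-s}$ each. Hence, for $n>s$,
\begin{equation}
{\sf E}Z_n(a,b)=n\binom{n-1}{s}\binom{s}{a}\,2^{-s(s+1)/2}\,(1-q)^{n-1-s}.
\label{mean}
\end{equation}

\medskip
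{\bf The lower limit.} The binomial series gives
$\sum_{n>s}\binom{n-1}{s}(1-q)^{n-1-s}=q^{-s-1}$. So~(\ref{mean}) yields the
identity
\begin{equation}
w(a,b):=\sum_{n>s}\frac{{\sf E}Z_n(a,b)}{n}
=\binom{s}{a}\left(2^{(a-b)/2}+2^{(b-a)/2}-2^{-s/2}\right)^{-s-1},
\label{identity}
\end{equation}
where the base of the power is $2^{s/2}q$. Let $s\ge12$. For $a\ne b$ the base
is at least $\sqrt2+1/\sqrt2-1/64>2.1$, so these terms have total at most
$(2/2.1)^s$. The term with $a=b$, present when $s$ is even, equals
$\binom{s}{s/2}(2-2^{-s/2})^{-s-1}=O(s^{-1/2})$. Thus
$$
\sum_{a+b=s}w(a,b)=O(s^{-1/2}).
$$

Now let $L\ge2$ be an integer and $n\le2^L$. A good triple with $s>6L$ contains
a clique on $3L$ vertices, and such a clique exists with probability at most
$n^{3L}2^{-\binom{3L}{2}}\le2^{-3L(L-1)/2}\le2^{-L}$. Therefore
$P_n\le2^{-L}+\sum_{a+b\le6L}{\sf E}Z_n(a,b)$, and
\begin{equation}
\sum_{n\le2^L}\frac{P_n}{n}\le1+\sum_{s=2}^{6L}\ \sum_{a+b=s}w(a,b)=O(\sqrt L).
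\label{average}
\end{equation}
Since $\sum_{n\le2^L}1/n\ge L/2$, it follows that $\liminf P_n=0$.

\medskip
{\bf The upper limit.} Let $k\to\infty$, and put $n=k2^k$, $m=2k+1$ and
$Z=Z_n(k,k)$. From now on all sides have size $k$. There are
$M=(1+o(1))\,n^m/(k!)^2$ triples. Each satisfies (i) with probability
$\rho=2^{-\binom m2}=2^{-km}$, and (ii) with probability
$(1-2^{-k})^{2(n-m)}=e^{-2k+o(1)}$. By Stirling's formula,
\begin{equation}
\mu:=M\rho e^{-2k}=(1+o(1))\frac{k^{2k+1}e^{-2k}}{(k!)^2}\to\frac1{2\pi},
\qquad {\sf E}Z=\mu+o(1).
\label{mu}
\end{equation}

Write ${\sf E}Z^2$ as the sum of ${\sf P}(T\text{ and }T'\text{ are good})$
over ordered pairs $T=(A,B,x)$, $T'=(A',B',x')$. Let $U,U'$ be the supports and
$j=|U\cap U'|$. Call $T$ and $T'$ {\it compatible} if their conditions (i)
prescribe the same graph on $U\cap U'$. Both triples satisfy (i) with
probability $\rho^22^{\binom j2}$ if they are compatible, and with probability
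0 otherwise. For an upper bound we may test (ii) on just $n-2m$ vertices
outside $U\cup U'$. These tests are independent of one another and of the graph
on $U\cup U'$.

\smallskip
{\it Case $0\le j\le k/2$.} Any two of the sets $A,B,A',B'$ together contain at
least $3k/2$ vertices. By the Bonferroni inequality, the probability that every
tested vertex has a neighbor in all four sets is at most
$$
\left(1-4\cdot2^{-k}+6\cdot2^{-3k/2}\right)^{n-2m}=e^{-4k+o(1)}.
$$
A uniformly random support contains $j$ given vertices with probability at most
$(m/n)^j$. So, for fixed $T$, at most $M\binom mj(m/n)^j\le M(m^2/n)^j$ triples
$T'$ have overlap $j$. Since $\binom j2\le jk/4$, this case contributes at most
$$
M^2\rho^2e^{-4k+o(1)}\sum_{j\ge0}\left(\frac{m^22^{k/4}}{n}\right)^j=\mu^2+o(1).
$$

\smallskip
{\it Case $k/2<j<m$.} Fix $T$, put $t=m-j$, and count the compatible $T'$.
There are at most $(mn)^t$ choices of $U'$, and then $m$ choices of $x'$. Two
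vertices of $(U\cap U')\setminus\{x,x'\}$ lie on the same side of $T'$ if and
only if they lie on the same side of $T$, because both statements mean that the
pair is prescribed to be an edge. So there are at most 2 ways to distribute
these vertices between $A'$ and $B'$. At most $t+1$ vertices remain to be
distributed: those of $U'\setminus U$, and possibly $x$. In total there are at
most $4m(2mn)^t$ choices of $T'$.

Since $\binom m2-\binom j2=t(k+j/2)\ge5kt/4$, both triples satisfy (i) with
probability at most $\rho\,2^{-5kt/4}$. Testing (ii) for $T$ alone gives a
further factor $(1-2^{-k})^{2(n-2m)}=e^{-2k+o(1)}$. As $n=k2^k$, this case
contributes at most
$$
M\rho e^{-2k+o(1)}\cdot4m\sum_{t\ge1}\left(2mk\,2^{-k/4}\right)^t=o(1).
$$

\smallskip
{\it Case $j=m$.} In the graph prescribed on $U$, only $x$ is adjacent to all
other vertices, and deleting it leaves the components $A$ and $B$. So a
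compatible $T'$ is $(A,B,x)$ or $(B,A,x)$, and this case contributes
$2\,{\sf E}Z$.

\smallskip
Altogether ${\sf E}Z^2\le\mu^2+2\mu+o(1)$. By the Cauchy--Schwarz inequality
and~(\ref{mu}),
$$
P_{k2^k}\ge{\sf P}(Z>0)\ge\frac{({\sf E}Z)^2}{{\sf E}Z^2}
\ge\frac{\mu}{\mu+2}+o(1)=\frac1{1+4\pi}+o(1).\qquad\Box
$$

\section{Consequences}
\label{related}

\subsection{One monadic variable}

As observed in~\cite{PZ}, the second set can be defined from the first. In a
good triple, $B$ consists exactly of the vertices outside $A$ with no neighbor
in $A$. Delete $\exists Y$ from $\phi$, replace $Y(x)$ by
$\neg X(x)\wedge\forall y\,(X(y)\to x\nsim y)$, and replace $Y(y)$ by the same
formula with $x$ and $y$ exchanged. The result is equivalent to $\phi$. Thus
convergence also fails for a sentence with one monadic variable, two FO
variables and FO quantifier depth 3.

\subsection{Other $n$}

The averaging argument does not name a sequence along which $P_n\to0$. Instead
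it shows that $P_n$ is small for almost all $n$.

\begin{theorem}
For every $\varepsilon>0$, the set $\{n:P_n\ge\varepsilon\}$ has logarithmic
density zero.
\end{theorem}

{\it Proof}. By~(\ref{average}) with $L=\lceil\log_2N\rceil$, the sum of $1/n$
over the elements $n\le N$ of this set is
$O(\varepsilon^{-1}\sqrt{\ln N})=o(\ln N)$. $\Box$

\end{document}
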